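\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathrm{Z}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}

\title[Exponent and class of vertex-stabilisers]{Vertex-stabilisers of bounded exponent and of unbounded nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Spiga has asked whether the exponent of a vertex-stabiliser in a finite connected vertex-transitive graph is bounded in terms of the valency. We prove that it is when the local action has squarefree order. More precisely, the Sylow $p$-subgroups of the stabiliser have class at most $3$ and exponent at most $p^2$ whenever $p^2$ does not divide the order of the local action. The same holds in arc-transitive digraphs whose out-valency is divisible by $p$ and less than $p^2$. In both settings, we show that the class becomes unbounded at $p^2$. In particular, it is unbounded in vertex-transitive graphs of valency $4$.
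\end{abstract}
\maketitle

\section{Introduction}

A digraph $\Gamma$ is \emph{$G$-vertex-transitive} if $G$ is a group of automorphisms of $\Gamma$ with a single orbit on vertices, and \emph{$G$-arc-transitive} if $G$ also has a single orbit on arcs. We regard graphs as digraphs with a symmetric arc relation, and call a digraph \emph{oriented} if this relation is asymmetric. For a vertex $v$, let $\Gamma(v)$ be the set of vertices joined to $v$ by an arc in either direction. The \emph{local action} is the permutation group that the stabiliser $G_v$ induces on $\Gamma(v)$.

Morgan, Poto\v{c}nik and Verret \cite{MPV} showed that fixing the out-valency of a finite connected arc-transitive digraph does not restrict the sizes of its blocks. We are concerned with what it does restrict in $G_v$. The order of $G_v$ can be arbitrarily large, and Spiga has asked whether its exponent is nevertheless bounded in terms of the valency (see \cite[Section~1]{PTV}). Poto\v{c}nik, Toledo and Verret \cite{PTV} gave a positive answer for cubic graphs. Our main result holds in every valency, and its bounds do not depend on the valency.

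\begin{theorem}
\label{main}
Let $\Gamma$ be a finite connected $G$-vertex-transitive digraph with local action $L$, let $p$ be a prime and let $P$ be a Sylow $p$-subgroup of $G_v$. Suppose that one of the following holds.
\begin{enumerate}
\item $p^2$ does not divide $|L|$.
\item $\Gamma$ is $G$-arc-transitive of out-valency $k$, where $p$ divides $k$ and $k<p^2$.
\end{enumerate}
Then $P$ has nilpotency class at most $3$ and exponent dividing $p^2$. The class is at most $2$ if $p=2$, and the exponent divides $p$ if $p\geqslant 5$. In particular, if $|L|$ is squarefree, then the exponent of $G_v$ divides $6|L|$.
\end{theorem}

Condition (1) holds for every prime greater than $|\Gamma(v)|/2$, whatever the local action. As far as the class is concerned, the threshold $p^2$ is sharp in both conditions.

\begin{theorem}
\label{sharp}
Let $p$ be a prime and let $K$ be a finite $p$-group with elementary abelian Frattini subgroup.
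\begin{enumerate}
\item There is a finite connected $G$-vertex-transitive graph of valency $2p$, with local action of order $p^2$, such that $K$ embeds in $G_v$.
\item There is a finite connected $G$-arc-transitive oriented digraph of out-valency $p^2$ such that $K$ embeds in $G_v$.
\end{enumerate}
\end{theorem}

One can take $K=C_p\wr C_p^n$, which has class greater than $n$. We do not settle Spiga's question for arbitrary local actions, but Theorem~\ref{sharp} shows that it cannot be settled by bounding the class, even in valency $4$.

Theorem~\ref{main} follows from a result on $p$-groups. Let $\cA$ be a nonempty set of pairwise isomorphic maximal subgroups of a finite $p$-group $P$. We call a subgroup $C$ \emph{$\cA$-stable} if it is characteristic in $P$, lies in every member of $\cA$, and is mapped to itself by every isomorphism between two (possibly equal) members of $\cA$. For $\cA=\{A\}$, this just means that $C$ is characteristic in both $P$ and $A$.

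\begin{theorem}
\label{groups}
If $P$ has no nontrivial $\cA$-stable subgroup, then $P$ is generated by elements of order $p$, the subgroup $\Phi(P)=P'$ is elementary abelian, and $P$ has class at most $3$. If $p=2$, then $P$ has class at most $2$.
\end{theorem}

The closest earlier result is due to Glauberman \cite{Gla1}, following Sims \cite{Sims}. It gives these bounds on the class when a \emph{single} isomorphism between two maximal subgroups fixes no nontrivial subgroup of $P$. That hypothesis is stronger than ours, and it provides generators of $P$ which are shifted by the isomorphism. Such generators underlie the known descriptions of stabilisers for particular local actions \cite{Djo,MN,PTV,SV}. A general vertex-transitive group supplies several isomorphisms, each of which may fix a large subgroup, and so a different method is needed. Characteristic subgroups are considered in \cite{Gla2} and in the theory of pushing up \cite{GN,Gla4}, where $P$ is taken to be a Sylow subgroup of a larger group with a section $\mathrm{SL}_2(p^n)$. Theorem~\ref{groups} requires no larger group.

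Our method is to label the composition factors of the Chermak--Delgado lattice of $P$ by commutator subgroups, and to follow the labels as we pass to a member of $\cA$. The lattice and the weighted measures that we use come from \cite{CD}. Related ideas, on the derived subgroups of centrally large subgroups, appear in \cite{Gla3}.

Section~\ref{sec:groups} contains the proof of Theorem~\ref{groups}. In Section~\ref{sec:trees} we build the groups needed for Theorem~\ref{sharp}, and in Section~\ref{sec:proof} we deduce the results on digraphs.

\section{Some finite $p$-groups}
\label{sec:groups}

Logarithms are to base $p$, and $[X,Y,U]$ means $[[X,Y],U]$. We write $\Omega_1(X)$ and $\mho_1(X)$ for the subgroups generated by the elements of order $p$ and by the $p$th powers in $X$, respectively. For normal subgroups $X,Y,U$ of a group, the three subgroups lemma states that
\begin{equation}\label{eq:three}
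[X,Y,U]\leqslant [Y,U,X]\,[U,X,Y].
\end{equation}

\subsection{The Chermak--Delgado lattice and its labels}
\label{sec:labels}

Let $Q$ be a finite $p$-group and let $\cL(Q)$ be the set of subgroups $X$ for which $|X||\C_Q(X)|$ is as large as possible. In this subsection we write $\C(X)$ for $\C_Q(X)$. If $X,Y\in\cL(Q)$, then $X\cap Y$, the set product $XY$ and $\C(X)$ all belong to $\cL(Q)$, and $\C(\C(X))=X$; see \cite{CD} or \cite[Section~1G]{Isaacs}. Thus $\cL(Q)$ is a modular lattice on which $\C$ is an order-reversing involution. In particular, $\C(X\cap Y)=\C(X)\C(Y)$.

Suppose that $Q\in\cL(Q)$, so that the least member of $\cL(Q)$ is $\Z(Q)$. A \emph{step} is a pair $X_0<X$ of members of $\cL(Q)$ with no member strictly between them. We define its \emph{label} to be the subgroup
$$[X,\C(X_0)].$$
This is nontrivial, since $\C(X_0)>\C(X)$. A \emph{label of $Q$} is a label of some step.

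Let $X_0<X$ and $Y_0<Y$ be perspective steps, say $X_0=X\cap Y_0$ and $Y=Y_0X$. Since $\C(X_0)=\C(X)\C(Y_0)$, we have
$$[X,\C(X_0)]=[X,\C(Y_0)]=[Y_0X,\C(Y_0)]=[Y,\C(Y_0)],$$
so the two steps have the same label. By the Jordan--H\"older theorem for modular lattices, the number of steps with a given label $T$ in a maximal chain from $\Z(Q)$ to a member $X$ does not depend on the chain. We denote this number by $n_T(X)$. The step $\C(X)<\C(X_0)$ has the same label as $X_0<X$. Hence, for $X,Y\in\cL(Q)$,
\begin{align}
n_T(XY)+n_T(X\cap Y)&=n_T(X)+n_T(Y),\label{eq:mod}\\
n_T(X)+n_T(\C(X))&=n_T(Q).\label{eq:dual}
\end{align}

By \eqref{eq:mod}, for each label $T$ there is a least member $M_T=M_T(Q)$ of $\cL(Q)$ with $n_T(M_T)=n_T(Q)$. By \eqref{eq:dual}, $\C(M_T)$ is the greatest member on which $n_T$ vanishes. So a member $X\leqslant M_T$ lies in $\Z(M_T)$ if and only if $n_T(X)=0$. By \eqref{eq:mod} again, $n_T(X\cap M_T)=n_T(X)$ for every $X\in\cL(Q)$. Comparing lengths of chains, we obtain
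\begin{equation}\label{eq:dec}
X=\Z(Q)\prod_{T\,:\,n_T(X)>0}(X\cap M_T).
\end{equation}

\subsection{The centre of a maximal subgroup}
\label{sec:centre}

For the rest of Section~\ref{sec:groups}, $P$ and $\cA$ satisfy the hypothesis of Theorem~\ref{groups}. We put $Z=\Z(P)$, and $A$ denotes an arbitrary member of $\cA$.

By a \emph{rule} we mean a choice of subgroup $W(Q)\leqslant Q$, for each $Q\in\{P\}\cup\cA$, which is respected by all isomorphisms between these groups. The hypothesis will only be used in the following form.
\begin{itemize}
\item[$(*)$] Let $W$ be a rule such that, for every $A\in\cA$, one of $W(A)$ and $W(P)$ contains the other. If $W(A)=W(P)$ for some $A\in\cA$, then $W(P)=1$.
\end{itemize}
Indeed, the groups $W(A)$ all have the same order, so they all equal $W(P)$, which is therefore $\cA$-stable.

Suppose that $P$ is abelian. By $(*)$, we have $\Omega_1(P)\not\leqslant A$, so $P=A\,\Omega_1(P)$ and $\mho_1(P)=\mho_1(A)$. By $(*)$ again, $P$ is elementary abelian, and Theorem~\ref{groups} holds.

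We may therefore assume that $P$ is nonabelian. Then $(*)$ gives $A'\neq P'$, so $P\neq AZ$ and hence $Z\leqslant\Z(A)$. Two more applications of $(*)$ give
\begin{equation}\label{eq:centre}
Z<\Z(A)\quad\text{and}\quad\Omega_1(Z)<\Omega_1(\Z(A)).
\end{equation}
In particular, $\C_P(\Z(A))=A$.

\begin{lemma}
\label{lem:tight}
The group $\Z(A)$ is elementary abelian and $|\Z(A):Z|=p$. Moreover, $P\in\cL(P)$ and
$$\cL(A)=\{X\in\cL(P)\mid \Z(A)\leqslant X\leqslant A\},$$
and this set contains $\Z(A)$ and $A$.
\end{lemma}

\begin{proof}
Let $Q\in\{P\}\cup\cA$ and $\lambda\in[0,1]$. A \emph{pair} in $Q$ is an ordered pair $(X,Y)$ of subgroups of $Q$ with $[X,Y]=1$, and its \emph{weight} is $\lambda\log|X|+\log|Y|$. Let $\mu_Q(\lambda)$ be the greatest weight of a pair in $Q$. If $(X,Y)$ and $(X_1,Y_1)$ are pairs, then so are
\begin{equation}\label{eq:uncross}
(X\cap X_1,\langle Y,Y_1\rangle)\quad\text{and}\quad(\langle X,X_1\rangle,Y\cap Y_1),
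\end{equation}
and their total weight is at least that of the original two.

Let $\lambda$ be irrational. Then the weight of a pair determines the orders of its entries, so \eqref{eq:uncross} shows that $Q$ has a unique pair of greatest weight. Call its first entry $X_\lambda(Q)$. This defines a rule, and $\Z(Q)\leqslant X_\lambda(Q)$. The function $\mu_Q$ is continuous and piecewise linear, and its slope at $\lambda$ is $\log|X_\lambda(Q)|$.

Let $(X,Y)$ and $(X_1,Y_1)$ be the pairs of greatest weight in $P$ and in $A$, respectively. We claim that $X\leqslant A$. Otherwise $Y\cap\Z(A)$ centralises $AX=P$, and so $Y\Z(A)>Y$ by \eqref{eq:centre}. The weight of the pair $(X\cap A,Y\Z(A))$ then exceeds $\mu_P(\lambda)$ by at least $1-\lambda$, a contradiction.

The second pair in \eqref{eq:uncross} therefore lies in $A$. So the two pairs in \eqref{eq:uncross} have greatest weight in $P$ and in $A$, respectively, and uniqueness gives $X\leqslant X_1$. By $(*)$, this inclusion is proper. It follows that $\mu_P-\mu_A$ has slope at most $-1$ on each of its linear pieces. But it takes the value $1$ at $0$, and a nonnegative value at $1$. Hence
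\begin{equation}\label{eq:slope}
\mu_P(\lambda)-\mu_A(\lambda)=1-\lambda\quad\text{and}\quad|X_\lambda(A):X_\lambda(P)|=p
\end{equation}
for every irrational $\lambda\in(0,1)$.

For small $\lambda$, the pair of greatest weight in $Q$ is $(\Z(Q),Q)$. Thus $|\Z(A):Z|=p$. By \eqref{eq:centre}, we have $\Z(A)=Z\,\Omega_1(\Z(A))$, so $\mho_1(\Z(A))=\mho_1(Z)$. This group is trivial by $(*)$, so $\Z(A)$ is elementary abelian.

Now let $\lambda\in(0,1)$ be any irrational number, with $X$, $Y$ and $X_1$ as above. Since $\mu_P(\lambda)>\mu_A(\lambda)$, we have $Y\not\leqslant A$, so $P=YA$. Thus $Y$ does not centralise $\Z(A)$, and so $\Z(A)\not\leqslant X$. By \eqref{eq:slope}, $X_1=X\Z(A)$, and therefore
$$[X_1,A]=[X,A]=[X,P].$$
Applying $(*)$ to the rule $Q\mapsto[X_\lambda(Q),Q]$, we get $X=Z$ and hence $Y=P$. Letting $\lambda$ tend to $1$ gives
$$\mu_A(1)=\mu_P(1)=\log(|P||Z|)=\log(|A||\Z(A)|).$$
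So $P\in\cL(P)$ and $\Z(A),A\in\cL(A)\subseteq\cL(P)$. Finally, if $X\in\cL(P)$ and $\Z(A)\leqslant X\leqslant A$, then $\C_P(X)\leqslant \C_P(\Z(A))=A$, so $X\in\cL(A)$.
\end{proof}

\subsection{The labels of $P$}
\label{sec:good}

By Lemma~\ref{lem:tight}, labels are defined for both $P$ and $A$. Members of $\cL(A)$ have the same centralisers in $A$ as in $P$, so a step of $\cL(A)$ has the same label in both groups. A maximal chain of $\cL(A)$ extends to one of $\cL(P)$ by adding the steps $Z<\Z(A)$ and $A<P$. Both of these have label
$$T_A=[\Z(A),P].$$
As $\Z(A)/Z$ and $P/A$ have order $p$, the group $T_A$ lies in $Z$ and has order $p$.

Let $S(Q)$ be the subgroup generated by the labels of $Q$. Then $S(P)=S(A)T_A$, and so $(*)$ gives
\begin{equation}\label{eq:indep}
S(A)\cap T_A=1.
\end{equation}
In particular, $T_A$ is not a label of $A$, and $n_{T_A}(P)=2$.

For $Q\in\{P\}\cup\cA$, call a label $T$ of $Q$ \emph{good} if it has the following properties.
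\begin{enumerate}
\item[(a)] $T\leqslant\Z(Q)$, and $T$ meets trivially the subgroup generated by the other labels of $Q$.
\item[(b)] The group $M=M_T(Q)$ is generated by elements of order $p$, and satisfies $M'=\Phi(M)=T$ and $|M:\Z(M)|=p^2$.
\end{enumerate}

\begin{lemma}
\label{lem:good}
Every label of $P$ is good.
\end{lemma}

\begin{proof}
We first show that $T_A$ is good. Property (a) follows from \eqref{eq:indep}. For (b), we argue as one does with the Thompson subgroup. Let $W(Q)$ be generated by the elementary abelian members of $\cL(Q)$. Then $1\neq W(A)\leqslant W(P)$. If $X\leqslant A$ is an elementary abelian member of $\cL(P)$, then $X\Z(A)$ is an elementary abelian member of $\cL(A)$. So, by $(*)$, some elementary abelian $X\in\cL(P)$ is not contained in $A$. Note that $X\cap\Z(A)=Z$, since this intersection centralises $XA=P$.

Write $n=n_{T_A}$ and $M=M_{T_A}(P)$. We have $n(\Z(A))=n(A)=1$. Applying \eqref{eq:mod} to $X$ and $A$ gives $n(X)\geqslant1$, and applying it to $X$ and $\Z(A)$ then gives $n(X\Z(A))=2$. Hence $M\leqslant X\Z(A)$. Also $M\not\leqslant A$, and $\Z(A)\leqslant M$ because $n(M\cap\Z(A))=1$. Thus
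$$M=X_1\Z(A),\quad\text{where } X_1=M\cap X\not\leqslant A.$$
So $M$ is generated by elements of order $p$ and $M'=[X_1,\Z(A)]=T_A$, whence $\Phi(M)=T_A$. The subgroup $X_1\cap A$ is central of index $p^2$ in the nonabelian group $M$, so it equals $\Z(M)$. This proves (b).

Next, let $T\neq T_A$ be a label of $P$, and hence of $A$. We show that $T$ is good for $P$ if and only if it is good for $A$. Since $S(A)$ is normal in $P$, we have
$$[S(A)\cap\Z(A),P]\leqslant S(A)\cap T_A=1.$$
So $T\leqslant\Z(A)$ if and only if $T\leqslant Z$. Let $S_0$ be generated by the labels of $A$ other than $T$. By \eqref{eq:indep}, $T\cap S_0T_A=T\cap S_0$. Thus (a) holds for $P$ if and only if it holds for $A$.

Since $n_T(A)=n_T(P)$ and $n_T(\Z(A))=0$, we have $M_T(P)\leqslant A$ and $M_T(A)=M_T(P)\Z(A)$. As $\Z(A)$ is elementary abelian, $M_T(A)$ is the direct product of $M_T(P)$ with an elementary abelian group. So (b) also holds for $P$ if and only if it holds for $A$.

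We have shown that $P$ and $A$ have the same labels that are not good. By $(*)$, these labels generate the trivial subgroup. Since labels are nontrivial, there are none.
\end{proof}

\subsection{Proof of Theorem~\ref{groups}}
\label{sec:class}

From now on, all labels and centralisers are taken in $P$. The labels are central, so conjugation in $P$ preserves each function $n_T$. Hence each $M_T$ is normal in $P$. By \eqref{eq:dec}, $P$ is the product of the groups $M_T$, and so it is generated by elements of order $p$.

Call a triple $(X_1,X_2,X_3)$ of normal subgroups \emph{null} if
$$[X_1,X_2,X_3]=[X_2,X_3,X_1]=[X_3,X_1,X_2]=1.$$
This property does not depend on the order of the entries, and is inherited by smaller normal subgroups. If $(X,X_2,X_3)$ and $(Y,X_2,X_3)$ are null, then so is $(XY,X_2,X_3)$.

Let $T$ and $U$ be distinct labels and let $N=M_T\cap M_U$. Since $\Phi(N)\leqslant T\cap U=1$, the group $N$ is elementary abelian. So $N\Z(M_U)$ is a proper subgroup of $M_U$, and $N\Z(M_U)/\Z(M_U)$ is a normal section of $P$ of order at most $p$. It follows that $[N,P]\leqslant\Z(M_U)$, that is, $[N,P,M_U]=1$. Also $[N,M_U,P]\leqslant[U,P]=1$. By \eqref{eq:three},
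\begin{equation}\label{eq:null}
(M_T\cap M_U,\,M_U,\,P)\text{ is null.}
\end{equation}

\begin{lemma}
\label{lem:null}
If $T_1,T_2,T_3$ are distinct labels, then $(M_{T_1},M_{T_2},M_{T_3})$ is null.
\end{lemma}

\begin{proof}
Suppose not. Consider the triples $(X_1,X_2,X_3)$ of normal subgroups in $\cL(P)$ which are not null, and for which there are distinct labels $T_1,T_2,T_3$ with $X_i\leqslant M_{T_i}$ for each $i$. Choose one with $|X_1||X_2||X_3|$ minimal.

We first arrange that $n_{T_i}(X_i)>0$ for each $i$. By \eqref{eq:dec}, there is a label $T$ such that $n_T(X_1)>0$ and $(X_1\cap M_T,X_2,X_3)$ is not null. By \eqref{eq:null}, $T$ is neither $T_2$ nor $T_3$. Minimality then gives $X_1\leqslant M_T$, so we may replace $T_1$ by $T$. We treat $T_2$ and $T_3$ in the same way, in turn.

Let $M=M_{T_1}$ and $X_0=X_1\cap\Z(M)$. Then $X_0$ is a normal subgroup in $\cL(P)$, and $X_0<X_1$ because $n_{T_1}(X_1)>0$. By minimality, $[X_2,X_3]$ centralises $X_0$. Since $X_0=X_1\cap\C(M)$, we have $\C(X_0)=\C(X_1)M$. Therefore
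$$[X_2,X_3,X_1]\leqslant[\C(X_1)M,X_1]=[M,X_1]\leqslant M'=T_1.$$
Similarly, $[X_3,X_1,X_2]\leqslant T_2$ and $[X_1,X_2,X_3]\leqslant T_3$. Now \eqref{eq:three} and property (a) give
$$[X_1,X_2,X_3]\leqslant T_3\cap T_1T_2=1.$$
By symmetry, $(X_1,X_2,X_3)$ is null, a contradiction.
\end{proof}

The group $[P,P,P]$ is the product of the groups $[M_T,M_U,M_V]$, where $T,U,V$ range over the labels. Such a factor is trivial if $T=U$, since $M_T'$ is central. By Lemma~\ref{lem:null}, it is also trivial if the three labels are distinct. In the remaining case $V\in\{T,U\}$, so $[M_T,M_U]\leqslant M_V$ and the factor lies in $M_V'=V\leqslant Z$. Hence $P$ has class at most $3$.

In particular, $P'$ is abelian. It is generated by the central labels $M_T'$ and by the groups $[M_T,M_U]\leqslant M_T\cap M_U$ with $T\neq U$. The latter are elementary abelian, and so are the former, since $Z$ is. Thus $P'$ is elementary abelian. As $P$ is generated by elements of order $p$, we have $\Phi(P)=P'$.

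Finally, suppose that $p=2$. Let $x\in M_T\setminus\Z(M_T)$ and $y\in P$. Since $x^2\in T\leqslant Z$, we have $1=[x^2,y]=[x,y]^x[x,y]$. As $[x,y]^2=1$, it follows that $x$ commutes with $[x,y]$, and hence with $x^y$. The centraliser of $x$ in $M_T$ is $\Z(M_T)\cup x\Z(M_T)$, so $x^y\in x\Z(M_T)$. Therefore $[M_T,P]\leqslant\Z(M_T)$ for every label $T$. The factors $[M_T,M_U,M_V]$ with $V\in\{T,U\}$ are then trivial too, and $P$ has class at most $2$. This completes the proof of Theorem~\ref{groups}.

\section{Some groups acting on trees}
\label{sec:trees}

Fix a prime $p$ and positive integers $m$ and $n$, and let $r=4n+m+1$. Let $D$ be the dihedral group generated by the permutations $s\colon i\mapsto1-i$ and $t\colon i\mapsto-i$ of $\ZZ_r$. Let $R=C_p\wr_{\ZZ_r}D$, and let $\{e_i\mid i\in\ZZ_r\}$ be the standard basis of its base group. (Such wreath products are familiar from the graphs of Praeger and Xu \cite{PX}.) Put
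$$E=\langle e_{-n},\ldots,e_n\rangle\quad\text{and}\quad E_0=\langle e_{1-n},\ldots,e_n\rangle.$$
Then $t$ normalises $E$, $s$ normalises $E_0$, and $R=\langle E,s,t\rangle$. Since $2n+1<r$, the subgroup $E$ is core-free in $R$.

Let $\Omega$ be the set of right cosets of $E\langle t\rangle$ in $R$, and let $\omega$ be the trivial coset. Let $V=\FF_p^{\Omega}$ be the permutation module, and let $V_0$ consist of the vectors whose $\omega$-coordinate is zero. In the group $F=V\rtimes R$, define
$$H=VE,\qquad H_1=VE_0,\qquad H_2=V_0E.$$
Then $H_1$ and $H_2$ are distinct normal subgroups of index $p$ in $H$. They are normalised by $s$ and by $t$, respectively, and $F=\langle H,s,t\rangle$.

We claim that $H_2$ is core-free in $F$. A normal subgroup of $F$ contained in $H_2$ has trivial image in $R$, and so lies in $V_0$. As $R$ is transitive on $\Omega$, all the coordinates of its elements vanish, as required.

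Let $\rho\in D$ be the rotation $i\mapsto i+1$, and let $2n+1\leqslant j\leqslant2n+m$. The stabiliser of $\omega\rho^j$ in $E$ is $E\cap E^{\rho^j}$, which is trivial by the choice of $r$. These $m$ points lie in different $E$-orbits, because the cosets $\langle t\rangle\rho^j$ in $D$ are distinct. Thus $E$ has at least $m$ regular orbits on $\Omega$, and so
\begin{equation}\label{eq:wreath}
H\text{ contains the regular wreath product }C_p^m\wr C_p^{2n+1}.
\end{equation}

Now form the amalgamated product
$$\tilde G=H_1\langle s\rangle\ast_{H_1}H\ast_{H_2}H_2\langle t\rangle.$$
In its Bass--Serre tree \cite{Serre}, the vertices corresponding to cosets of the two outer factors have valency $2$. Suppressing them gives a tree $\mathcal T$ of valency $2p$, on which $\tilde G$ acts vertex-transitively with vertex-stabiliser $H=\tilde G_v$. The edges fall into two orbits, which we call \emph{$s$-edges} and \emph{$t$-edges}. There are $p$ of each kind at $v$, and $H$ acts on these two sets as $H/H_1$ and $H/H_2$.

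The kernel of $\tilde G$ on $\mathcal T$ is a normal subgroup contained in $H_2$. The natural epimorphism $\tilde G\to F$ is injective on $H$, and $H_2$ is core-free in $F$, so this kernel is trivial.

\section{Proofs of Theorems~\ref{main} and~\ref{sharp}}
\label{sec:proof}

\subsection{Proof of Theorem~\ref{main}}

We first check that each of the two hypotheses implies the following.
\begin{itemize}
\item[$(\dagger)$] Every $P$-orbit on $\Gamma(v)$ has length $1$ or $p$, and the stabilisers $P_w$ of the vertices $w$ in orbits of length $p$ are pairwise isomorphic.
\end{itemize}
In case (1), $P$ induces a group of order at most $p$ on $\Gamma(v)$, so each of these stabilisers is the kernel of that action. In case (2), $G_v$ is transitive on the $k$ out-neighbours and on the $k$ in-neighbours of $v$. As $p$ divides $k$, the length of every $P$-orbit on $\Gamma(v)$ is divisible by $p$. As $k<p^2$, it equals $p$. So $P_w$ is a Sylow $p$-subgroup of $G_{vw}$ for each $w\in\Gamma(v)$. The groups $G_{vw}$ are conjugate in $G$ by arc-transitivity, and $(\dagger)$ follows.

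For each $w\in\Gamma(v)$, Sylow's theorem in $G_w$ provides $g_w\in G$ with
$$v^{g_w}=w\quad\text{and}\quad P_w\leqslant P^{g_w}.$$
Since $\Gamma$ is connected, the elements $g_w$ generate a vertex-transitive group. A subgroup of $G_v$ normalised by all of them therefore fixes every vertex, and is trivial. If $P$ fixes $w$, then $g_w$ normalises $P$. In particular, if $P$ fixes $\Gamma(v)$ pointwise, then $P=1$ and there is nothing to prove.

Otherwise, let $\cA$ be the set of all maximal subgroups of $P$ that are isomorphic to the stabilisers in $(\dagger)$, and let $C$ be $\cA$-stable. If $P$ fixes $w$, then $g_w$ normalises $C$, because $C$ is characteristic in $P$. If $P$ moves $w$, then conjugation by $g_w$ is an isomorphism from $g_wP_wg_w^{-1}\in\cA$ to $P_w\in\cA$, so again $g_w$ normalises $C$. Hence $C=1$.

Theorem~\ref{groups} now gives the bounds on the class. It also shows that $\Phi(P)$ is elementary abelian, so the exponent of $P$ divides $p^2$. If $p\geqslant5$, then the class of $P$ is less than $p$, so $P$ is a regular $p$-group. Being generated by elements of order $p$, it has exponent $p$.

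Finally, suppose that $|L|$ is squarefree. Then (1) holds for every prime, and we saw above that $P=1$ unless $p$ divides $|L|$. So the exponent of $G_v$ divides $6|L|$.

\subsection{Proof of Theorem~\ref{sharp}}

Choose $m$ and $n$ with $|\Phi(K)|\leqslant p^m$ and $|K:\Phi(K)|\leqslant p^{2n+1}$, and use the notation of Section~\ref{sec:trees}. By the Kaloujnine--Krasner theorem, $K$ embeds in $\Phi(K)\wr(K/\Phi(K))$. So $K$ embeds in $H$, by \eqref{eq:wreath}.

The group $\tilde G$ has a free subgroup of finite index \cite[Section~II.2.6]{Serre}, and so is residually finite. Only finitely many of its elements move $v$ a distance at most $5$. Let $N$ be a normal subgroup of finite index containing none of these elements except the identity. Then $\Gamma=\mathcal T/N$ is a finite connected graph of valency $2p$ and girth at least $6$, and $\mathcal T\to\Gamma$ is a covering. The group $G=\tilde G/N$ acts vertex-transitively on $\Gamma$, with vertex-stabiliser isomorphic to $H$. An element of $H$ acting trivially on $\Gamma$ fixes $v$ and preserves each fibre of the covering, so it acts trivially on $\mathcal T$. Hence $G$ is faithful. Its local action is $H/(H_1\cap H_2)$, which has order $p^2$. This proves (1).

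For (2), define a digraph on the vertices of $\Gamma$ by making $(u,w)$ an arc whenever there is a vertex $x$ such that $ux$ is an $s$-edge and $xw$ is a $t$-edge. Since $\Gamma$ has no cycles of length less than $6$, the vertex $x$ is unique, and the digraph is oriented of out-valency $p^2$. It is $G$-arc-transitive because $H=H_1H_2$. Let $\Delta$ be the connected component containing the image of $v$. Its setwise stabiliser in $G$ contains $G_v$ and is arc-transitive on $\Delta$.

It remains to check that this stabiliser is faithful on $\Delta$. Two vertices at distance $2$ in $\Gamma$ are joined by an arc, or have a common out-neighbour, or have a common in-neighbour. So every vertex of $\Gamma$ either lies in $\Delta$ or is the unique common neighbour in $\Gamma$ of two vertices of $\Delta$. An element of $G$ fixing $\Delta$ pointwise is therefore trivial, and (2) follows.

\section{Concluding remarks}

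\begin{remark}
The bounds in Theorem~\ref{main} are attained for $p=2$ and $p=3$. In the Heawood graph, $|L|=6$ and a Sylow $2$-subgroup of the stabiliser is dihedral of order $8$. In the incidence graph of the split Cayley hexagon of order $3$, we have $|L|=24$, and a Sylow $3$-subgroup of the stabiliser is a Sylow $3$-subgroup of $G_2(3)$, which has class $3$ and exponent $9$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{main} uses only $(\dagger)$ and the finiteness of $G_v$. In the graphs of Theorem~\ref{sharp}(1), all the $P$-orbits on $\Gamma(v)$ still have length $p$, and there are only two stabilisers, $H_1$ and $H_2$. So the class is at most $3$ when the stabilisers have one isomorphism type, and can be arbitrarily large when they have two.
\end{remark}

\begin{remark}
Xie and Zhang \cite{XZ} have recently shown that the vertex-stabilisers of finite connected half-arc-transitive graphs of valency $2k$ are exactly the finite groups having an isomorphism between two subgroups of index $k$ that fixes no nontrivial normal subgroup. Theorem~\ref{main}(2) restricts the Sylow $p$-subgroups of these groups when $p$ divides $k$ and $k<p^2$. Theorem~\ref{sharp}(2) shows that their class is unbounded when $k=p^2$.
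\end{remark}

\begin{remark}
In valency $4$, the stabilisers with transitive local action are known and have bounded exponent \cite{Djo,Pot}. An intransitive permutation group of degree $4$ has order $1$, $2$, $3$, $4$ or $6$. So the only case of Spiga's question left open in this valency is that of a local action $C_2\times C_2$ with two orbits whose stabilisers in $G_v$ are not isomorphic. Our argument breaks down there at \eqref{eq:slope}, since the subgroup $X_\lambda(P)$ need only change for one of the two stabilisers, and which one may depend on $\lambda$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CD} A.~Chermak and A.~Delgado, A measuring argument for finite groups, \emph{Proc. Amer. Math. Soc.} \textbf{107} (1989), 907--914.

\bibitem{Djo} D.~\v{Z}.~Djokovi\'c, A class of finite group-amalgams, \emph{Proc. Amer. Math. Soc.} \textbf{80} (1980), 22--26.

\bibitem{Gla1} G.~Glauberman, Isomorphic subgroups of finite $p$-groups. I, \emph{Canad. J. Math.} \textbf{23} (1971), 983--1022.

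\bibitem{Gla2} G.~Glauberman, Isomorphic subgroups of finite $p$-groups. II, \emph{Canad. J. Math.} \textbf{23} (1971), 1023--1039.

\bibitem{Gla3} G.~Glauberman, Centrally large subgroups of finite $p$-groups, \emph{J. Algebra} \textbf{300} (2006), 480--508.

\bibitem{Gla4} G.~Glauberman, A pair of characteristic subgroups for pushing-up. II, \emph{Proc. Edinb. Math. Soc.} \textbf{56} (2013), 71--133.

\bibitem{GN} G.~Glauberman and R.~Niles, A pair of characteristic subgroups for pushing-up in finite groups, \emph{Proc. London Math. Soc.} \textbf{46} (1983), 411--453.

\bibitem{Isaacs} I.~M.~Isaacs, \emph{Finite Group Theory}, American Mathematical Society, Providence, RI, 2008.

\bibitem{MN} D.~Maru\v{s}i\v{c} and R.~Nedela, On the point stabilizers of transitive groups with non-self-paired suborbits of length 2, \emph{J. Group Theory} \textbf{4} (2001), 19--43.

\bibitem{MPV} L.~Morgan, P.~Poto\v{c}nik and G.~Verret, Arc-transitive digraphs of given out-valency and with blocks of given size, arXiv preprint, 2017.

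\bibitem{Pot} P.~Poto\v{c}nik, A list of 4-valent 2-arc-transitive graphs and finite faithful amalgams of index $(4,2)$, \emph{European J. Combin.} \textbf{30} (2009), 1323--1336.

\bibitem{PTV} P.~Poto\v{c}nik, M.~Toledo and G.~Verret, On orders of automorphisms of vertex-transitive graphs, arXiv:2106.06750.

\bibitem{PX} C.~E.~Praeger and M.~Y.~Xu, A characterization of a class of symmetric graphs of twice prime valency, \emph{European J. Combin.} \textbf{10} (1989), 91--102.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem{Sims} C.~C.~Sims, Graphs and finite permutation groups, \emph{Math. Z.} \textbf{95} (1967), 76--86.

\bibitem{SV} P.~Spiga and G.~Verret, On the order of vertex-stabilisers in vertex-transitive graphs with local group $C_p\times C_p$ or $C_p\wr C_2$, arXiv:1311.4308.

\bibitem{XZ} J.-H.~Xie and Z.~Zhang, Vertex stabilizers of half-arc-transitive graphs, arXiv:2612.43225.

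\end{thebibliography}

\end{document}
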